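\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\bf P}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\Mb{\overline{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Rational curves in spaces of rational curves up to factorial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mb_e(X)$ be the Kontsevich space of degree $e$ rational curves on a very general hypersurface $X\subset\P^n$ of large degree $d$. We show that for $e\le d^{d/200}$, some rational curve in $\Mb_e(X)$ sweeps out a surface if and only if $X$ contains a plane. When $d$ exceeds a large multiple of $\sqrt n$, we show that there is no such curve for $e\le (d!)^{1-\epsilon}$. This range is asymptotically optimal: for $d\le n-2$, such curves exist for every $e\ge d!$. The range previously known was roughly $e\le d/\sqrt n$.
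\end{abstract}

\maketitle

\section{Introduction}
Varieties are complex unless we say otherwise. Fix $d,n\ge3$ and a hypersurface $X\subset\P^n$ of degree $d$. We view the space $R_e(X)$ of smooth degree $e$ rational curves on $X$ as an open subset of the coarse Kontsevich space $\Mb_e(X)$. A curve in $\Mb_e(X)$ \emph{sweeps out a surface} if the images of the stable maps it parametrizes have a two-dimensional union. This holds for every irreducible curve meeting $R_e(X)$, and it excludes trivial examples such as families of covers of a fixed line.

\begin{question}\label{question}
Let $X$ be very general. When does some rational curve in $\Mb_e(X)$ sweep out a surface?
\end{question}

Beheshti and Riedl \cite{BR1} ask this for curves meeting $R_e(X)$. Such curves give rational surfaces in $X$, and a very general hypersurface with $d=n\ge5$ is conjectured not to be covered by rational surfaces \cite[Conjecture 1.2]{BR1}. It would then be rationally connected without being unirational.

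Beheshti and Starr \cite{BS} and Beheshti \cite{Be} rule out certain covering families of rational surfaces, and Riedl and Yang \cite{RY} treat the case $e=1$. The main theorem of \cite{BR1} says that no rational curve meets $R_e(X)$ if $n\ge20$, $d\le n$ and
\begin{equation}\label{old}
d^2+(2e-1)d\ge e(e+1)n-3e(e-1)+2,
\end{equation}
where $e$ is replaced by $e+1$ if $e\le2$. This requires $e$ to be at most about $d/\sqrt n$. The later paper \cite{BR2} allows arbitrary $e$ when $d$ is above about $0.88n$, but only for surfaces which lie in a fixed family or satisfy a numerical condition.

Here we answer Question \ref{question} in a superexponential range of $e$, with no condition on the surface. In Section \ref{sec-planes} we prove:

\begin{theorem}\label{intro-planes}
There is an absolute constant $d_0$ with the following property. Let $X\subset\P^n$ be a very general hypersurface of degree $d\ge d_0$, and let $e\le d^{d/200}$. Then some rational curve in $\Mb_e(X)$ sweeps out a surface if and only if $X$ contains a plane, that is, if and only if $\binom{d+2}{2}\le3(n-2)$.
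\end{theorem}

The last equivalence is classical; see \cite{DM}. Further from this threshold, we determine how large $e$ can be. This is done in Section \ref{sec-factorial}.

\begin{theorem}\label{intro-factorial}
Let $X\subset\P^n$ be a very general hypersurface of degree $d$.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is a constant $A$, depending only on $\epsilon$, such that if $d\ge A\sqrt n$ and $e\le(d!)^{1-\epsilon}$, then no rational curve in $\Mb_e(X)$ sweeps out a surface.
\item[(b)] If $d\le n-2$ and $e\ge d!$, then some rational curve in $\Mb_e(X)$ sweeps out a surface.
\end{enumerate}
\end{theorem}

So when $d+2\le n=o(d^2)$, the first degree in which such a curve appears is $(d!)^{1-o(1)}$. The curves in (b) parametrize reducible stable maps. We do not know whether rational curves meet $R_e(X)$ for larger $e$, and we do not prove the conjecture above. We do obtain the following.

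\begin{corollary}\label{intro-cor}
Suppose $d\ge A\sqrt n$, as in Theorem \ref{intro-factorial}(a). Then every curve in the Fano scheme of lines of $X$ has gonality greater than $(d!)^{1-\epsilon}$. A rational map $\P^k\dashrightarrow X$ whose image has dimension at least $2$ cannot be defined by forms of degree at most $(d!)^{1-\epsilon}$.
\end{corollary}

The gonality bound in \cite{BR1} is quadratic in $d$. Finally, we give effective statements which hold for all $d,n\ge3$.

\begin{theorem}\label{intro-effective}
Let $X\subset\P^n$ be a very general hypersurface of degree $d$.
\begin{enumerate}
\item[(a)] If $(d+1)(d-4-5\log_d(32e))\ge6n$, then no rational curve in $\Mb_e(X)$ sweeps out a surface.
\item[(b)] If $(d+1)(d+2)\ge6n+12(e-1)$, then no rational curve in $\Mb_e(X)$ meets $R_e(X)$.
\end{enumerate}
\end{theorem}

Part (b), proved in Section \ref{sec-small}, already contains the main theorem of \cite{BR1}. For $d=n=100$, inequality (\ref{old}) allows $e\le10$, while (a) allows $e\le10^{34}$.

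The proofs combine several known techniques. We start from the variational method of Clemens, Ein and Voisin \cite{Cl,Ein,Vo}, and we attach linear spaces to the points of a surface, in the spirit of \cite{ClR,CoR}. In Section \ref{sec-slopes} we bound the product of the large slopes of a normal bundle by a multiple of $e$, by counting sections on formal neighborhoods as Hartshorne \cite{Ha} and Bost \cite{Bo} do. In Section \ref{sec-count} we set up a count in characteristic $p$ which forces many slopes to be large. Frobenius pullbacks were applied to this problem in \cite{BR2}, and the line bundles of Section \ref{sec-planes} come from Ma's lim Ulrich sequences \cite{Ma}.

\section{Slopes of normal bundles}\label{sec-slopes}
From now on $X=\{F=0\}$ is very general. We write $V_j=H^0(\O_{\P^n}(j))$, $V=V_1$ and $x_+=\max(x,0)$.

A \emph{pencil} on $X$ is a smooth irreducible projective surface $S$ together with a morphism $f:S\to X$ with two-dimensional image and a surjection $\pi:S\to\P^1$ whose general fiber $C$ is a disjoint union of smooth rational curves. We put $H=f^*\O(1)$ and $D=H^2$, and we call $e=H\cdot C$ the \emph{degree} of the pencil. We are free to blow up $S$.

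\begin{lemma}\label{reduce}
If an irreducible curve in $\Mb_e(X)$ sweeps out a surface and its normalization has gonality $k$, then $X$ has a pencil of degree at most $ke$.
\end{lemma}
\begin{proof}
Let $B$ be the smooth projective model of the curve. The pairs $(b,x)$ with $x$ on the image of the stable map $b$ form a closed subset of $B\times X$. Let $S$ be a resolution of a component whose image in $X$ is a surface. A general fiber of $S\to B$ is smooth and maps birationally onto a union of rational curves of total degree at most $e$. Now compose with a map $B\to\P^1$ of degree $k$.
\end{proof}

Fix a pencil of degree $e$. For a torsion free sheaf or $\Q$-divisor $E$ on $S$, set
\[\deg E=\frac{c_1(E)\cdot H}{H^2},\qquad \deg_CE=\frac{c_1(E)\cdot C}{H\cdot C}.\]
In particular $\deg C=e/D$. Let $\mu_1(E)\ge\dots\ge\mu_{\rk E}(E)$ be the Harder--Narasimhan (HN) slopes with respect to $\deg$, repeated according to rank. Degrees and slopes of bundles on curves keep their usual meaning.

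Apply Flenner's restriction theorem \cite[Theorem 7.1.1]{HL} on the normal surface in the Stein factorization of $f$. It shows that for large and divisible $a$, the HN filtration of $E$ restricts to the HN filtration on a general curve $\Gamma_a\in|aH|$. So the usual rules for bundles on curves hold:
\begin{itemize}
\item the slopes of $\Sym^jE$ are the sums $\sum j_i\mu_i(E)$ with $j_i\ge0$ and $\sum j_i=j$;
\item if $E\to E'$ has kernel of rank at most $k$, then $\mu_{i+k}(E)\le\mu_i(E')$;
\item if $E\to E'$ is generically surjective, then $\deg E'$ is at least the sum of the $\rk E'$ smallest slopes of $E$.
\end{itemize}
A bundle of rank $q$ on a curve with slopes at most $\nu$ has $h^0\le q(\nu+1)_+$. Hence for a vector bundle $E$,
\begin{equation}\label{h0}
h^0(E)\le\sum_{j\ge0}h^0(E(-j\Gamma_a)|_{\Gamma_a})\le\frac{H^2}{2}\sum_i(\mu_i(E)+a+1)_+^2 .
\end{equation}
The same $a$ works for all twists of all symmetric powers of $E$.

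An \emph{envelope} of rank $r$ is a rank $r$ vector bundle $\E$ on $S$ with surjections $V\otimes\O_S\to\E\to\O_S(H)$ whose composition is evaluation. It assigns to each $x\in S$ an $(r-1)$-plane through $f(x)$. The envelope of rank one is $\O_S(H)$. We write
\[\sigma=c_1(\E),\qquad\kappa=\deg_C\E .\]
Let $\mathbb G$ be the Grassmannian of $(r-1)$-planes and $\mathbb F\to\mathbb G$ the variety of pointed $(r-1)$-planes. The envelope and $\pi$ give morphisms $\psi:S\to\mathbb G$ and $\phi:S\to\P^1\times\mathbb F$. If $\deg\E=0$, then $\psi$ is constant by the Hodge index theorem.

Let $N_\phi$ be the cokernel of $d\phi$. Its double dual $N$ is a vector bundle of rank less than $rn$, and we write $\mu_i=\mu_i(N)$. Differentiating $F$ gives a map $\rho:N_\phi\to\O_S(dH)$, which factors through $N$. The next lemma is a variant of \cite[Proposition 2.4(a)]{BR1}.

\begin{lemma}\label{lift}
Let $T=\{(w,g)\in H^0(N_\phi)\oplus V_d:\rho(w)=f^*g\}$. Then $T\to V_d$ is surjective and $T\otimes\O_S\to N$ is generically surjective. In particular $\mu_i\ge0$.
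\end{lemma}
\begin{proof}
Consider pairs $(S',F')$, where $S'\subset\P^5\times\P^1\times\mathbb F$ is a smooth surface on which $F'\in V_d$ vanishes. As $r$ varies, they are parametrized by countably many smooth varieties. By generic smoothness, a very general $F$ is a regular value of the projection of each of these to $V_d$.

Now embed $S$ in $\P^5$, and hence in $\P^5\times\P^1\times\mathbb F$. A tangent vector at $(S,F)$ lying over $-g$ gives a normal vector field whose image $w\in H^0(N_\phi)$ satisfies $\rho(w)=f^*g$. For the second claim, each element of $\mathfrak{gl}(V)$ gives an element of $T$. These generate $N$ generically, because $\mathbb F$ is homogeneous and $\pi$ is generically smooth.
\end{proof}

\begin{proposition}\label{product}
For every $h>0$ with $h\ge\deg\E$,
\[\prod_{i>r}\max(\mu_i/h,1)\le32e .\]
If $r=1$, then all $\mu_i\ge1$ and $\prod_{i=1}^{n-1}\mu_i\le32e$.
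\end{proposition}
\begin{proof}
If $\psi$ is constant, then $N$ maps to the trivial bundle $\psi^*T_{\mathbb G}$ with kernel of rank less than $r$, and the first product is $1$. So we may assume $h=\deg\E>0$.

Let $\mathbb G\subset\P^k$ be the Pl\"ucker embedding, so that $k\ge3$. Let $g:S\to\P^2$ be the composition of $f$ with a general projection. Consider
\[\hat\phi=(\pi,g,\psi):S\to Z=\P^1\times\P^2\times\P^k .\]
Let $\hat N$ be the double dual of its normal sheaf, with slopes $\hat\mu_1\ge\dots\ge\hat\mu_{k+1}$. The map $\psi^*T_{\P^k}\to\hat N$ is injective, and $g^*T_{\P^2}\oplus\psi^*T_{\P^k}\to\hat N$ is generically surjective. By the Euler sequences, $\hat N$ contains $\O_S(\sigma)^k\oplus\O_S(H)$. In particular all $\hat\mu_i>0$.

Let $\Lambda$ be an ample $\Q$-divisor on $Z$, and let $\ell$ be large and divisible. Filter $H^0(Z,\ell\Lambda)$ by multiplicity along $\hat\phi(S)$. A section of generic multiplicity $j$ has multiplicity at least $j$ at every point of $\hat\phi(S)$. So its leading term is a regular section of $\Sym^j\hat\phi^*\Omega_Z(\ell\Lambda)$. This section lies in the saturated subsheaf $\Sym^j\hat N^\vee(\ell\Lambda)$, because it does so generically. By (\ref{h0}),
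\[h^0(Z,\ell\Lambda)\le\frac D2\sum_{j_1,\dots,j_{k+1}\ge0}\Big(\ell\deg\hat\phi^*\Lambda-\sum j_i\hat\mu_i+a+1\Big)_+^2 .\]
Comparing the coefficients of $\ell^{k+3}/(k+3)!$ gives
\[\Lambda^{k+3}\prod\hat\mu_i\le D\,(\deg\hat\phi^*\Lambda)^{k+3}.\]
Take $\Lambda$ of multidegree $(\frac{hD}{ke},\frac{2h}k,1)$. Then $\Lambda^{k+3}\ge2h^3D/e$ and $\deg\hat\phi^*\Lambda=h(1+3/k)$. Since $(1+3/k)^{k+3}\le64$, we get
\[\prod\hat\mu_i\le32e\,h^k .\]

If $h\ge1$, then $\hat\mu_k\ge h$ and $\hat\mu_{k+1}\ge1$, so $\prod_{i\ge1}\max(\hat\mu_i/h,1)\le32e$. If $h<1$, then $\hat\mu_1\ge1$ and $\hat\mu_{k+1}\ge h$, so the same bound holds for the product over $i\ge2$.

The rational map $\P^1\times\mathbb F\dashrightarrow Z$ is defined along $\phi(S)$. It induces a map $N\to\hat N$ with kernel of rank at most $r-1$. Thus $\mu_{i+r-1}\le\hat\mu_i$, which proves the first claim. If $r=1$, then $h=1$ and $N$ contains $\O_S(H)^{n-1}$, and the second claim follows as well.
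\end{proof}

If $s>h$, convexity of the exponential gives $\min(\mu,s)\le h+s\,\frac{\log\max(\mu/h,1)}{\log(s/h)}$. So for $t\ge0$ and $m\le\rk N$,
\begin{equation}\label{sum}
\sum_{i\le m}\min(\mu_i+t,s)\le m(h+t)+rs+s\,\frac{\log(32e)}{\log(s/h)} .
\end{equation}

The rationality of the fibers enters through the following lemma.

\begin{lemma}\label{fiber}
Suppose $\kappa\le1$, and let $N'\subset N$ be a subsheaf of rank $m$. Then on a general fiber, $N'|_C$ embeds in a sum of $m$ globally generated line bundles of total degree at most $(m\kappa+3r-1)e$.
\end{lemma}
\begin{proof}
Work on a component $C_0\cong\P^1$, and put $b=H\cdot C_0$, so that $\sigma\cdot C_0=\kappa b$. For a bundle $E=\bigoplus\O(a_i)$ on $C_0$ let
\[u(E)=h^0(E(-\kappa b-1))=\sum(a_i-\kappa b)_+ .\]
The pullback of $T_{\mathbb G}$ is the tensor product of two globally generated bundles of degree $\kappa b$, one of which has rank $r$. So $u(T_{\mathbb G})\le r\kappa b$. The pullback of $T_{\mathbb F/\mathbb G}$ has rank $r-1$ and is contained in $f^*T_{\P^n}|_{C_0}$, whose summands have degree at most $2b$. So $u(T_{\mathbb F/\mathbb G})\le2(r-1)b$.

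Now $N|_{C_0}$ is the quotient of the pullback of $T_{\mathbb F}$ by the saturation $\mathcal T$ of $T_{C_0}$, and $h^1(\mathcal T(-\kappa b-1))\le\kappa b$. Hence $N|_{C_0}$ is globally generated and $u(N|_{C_0})\le(3r-1)b$. Finally, $N'|_{C_0}$ projects injectively to the sum of some $m$ summands of $N|_{C_0}$.
\end{proof}

\section{Counting sections in characteristic $p$}\label{sec-count}
Our strategy is to pull $\rho$ back by Frobenius, twist it by a line bundle, and estimate its rank on global sections. Lemma \ref{lift} gives a lower bound, and Lemma \ref{fiber} gives an upper bound in terms of the $\mu_i$.

Let $Y\to S$ be a finite cover by a smooth irreducible surface. In the applications it has degree $1$ or $2$. We use the same letters for objects on $S$ and their pullbacks. We define $\deg$ and $\deg_C$ on $Y$ by the same formulas, so they are unchanged by pullback.

Each argument below uses finitely many complex varieties, sheaves, sections and maps. We spread them out over a finitely generated subring of $\C$. After localizing this ring, we may assume that smoothness, exactness, global generation and semistability on curves are preserved on all geometric fibers. For every large prime $p$ we choose a geometric fiber of characteristic $p$, and keep the same notation there.

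We write $E^{(p)}$ for the pullback of $E$ by the absolute Frobenius. This operation is exact, and we continue to write $\rho$ for $\rho^{(p)}$. In estimates involving $p$, the constants in $O(1)$ and $O(p)$ may depend on everything except $p$. We write
\[a_p\lesssim x\qquad\text{if}\qquad a_p\le x\cdot\tfrac12p^2H_Y^2+O(p),\]
where $H_Y^2$ is computed on $Y$. We define $a_p\gtrsim x$ in the same way.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] For a vector bundle $E$ on $S$ there is a constant $c$ such that, for all $p$ and all line bundles $L$ on $Y$,
\[h^0(Y,E^{(p)}\otimes L)\le\tfrac12H_Y^2\sum_i(p\mu_i(E)+\deg L+c)_+^2 .\]
\item[(b)] Let $E$ be a bundle with slopes at least $\nu$ on a smooth curve. Then $h^1(E^{(p)}\otimes L)=O(1)$, uniformly for line bundles $L$ of degree at least $-p\nu$.
\item[(c)] If the $P_i$ are finitely many base point free divisors on $Y$ and $0\le j_i=O(p)$, then the higher cohomology of $\O_Y(\sum j_iP_i)$ has dimension $O(p)$.
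\end{enumerate}
\end{lemma}
\begin{proof}
By a theorem of Shepherd-Barron and Sun \cite{SB,Sun}, if $G$ is a semistable bundle of rank $q$ on a curve of genus $g$ in characteristic $p$, then any two slopes of $G^{(p)}$ differ by at most $(q-1)(2g-2)_+$. Apply this to the HN factors of $E$. Then (b) follows from Serre duality. For (a), repeat the proof of (\ref{h0}) on the preimage of a general $\Gamma_a$ in $Y$, noting that finite covers of complex curves preserve semistability. For (c), add smooth members of the $|P_i|$ one at a time and use (b).
\end{proof}

For a subspace $W\subset H^0(Y,L)$, let $V_j^{(p)}W$ be the span of the products $g^pw$ with $g\in V_j$ and $w\in W$. By Lemma \ref{lift},
\begin{equation}\label{image}
V_d^{(p)}W\subset\rho\big(H^0(N_\phi^{(p)})\cdot W\big)\subset\rho\big(H^0(N^{(p)})\cdot W\big).
\end{equation}

\begin{lemma}\label{lower}
Suppose $y,z\in V$ have finitely many common zeros on $Y$, and let $\Xi=\{y^p=z^p=0\}$, a scheme of length $p^2H_Y^2$. If the image of $W$ in $H^0(L|_\Xi)$ has dimension $l$, then $\dim V_j^{(p)}W\ge\binom{j+2}2l$.
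\end{lemma}
\begin{proof}
Choose $x\in V$ not vanishing at any point of $\Xi$, and $w_1,\dots,w_l\in W$ independent on $\Xi$. Since $y^p,z^p$ is a regular sequence, $I_\Xi^k/I_\Xi^{k+1}$ is free over $\O_\Xi$ on the monomials of degree $k$ in $(y/x)^p$ and $(z/x)^p$. So the sections $(x^\alpha y^\beta z^\gamma)^pw_i$ with $\alpha+\beta+\gamma=j$ are linearly independent.
\end{proof}

\begin{proposition}\label{upper}
Suppose $\kappa\le1$, and let $N'\subset N$ be a step of the HN filtration, of rank $m$. Let $L_p$ be globally generated line bundles on $Y$ with $\deg L_p=pt+O(1)$ and $\deg_CL_p=pt'+O(1)$. Then for $0\le s\le d+t$,
\[\dim\rho\big(H^0(N'^{(p)}\otimes L_p)\big)\lesssim(d+t-s)^2+2(3r-1)s+2(\kappa+t')\sum_{i\le m}\min(\mu_i+t,s).\]
\end{proposition}
\begin{proof}
Put $W_j=H^0(N'^{(p)}\otimes L_p(-jC))$ and $j_0=\lceil psD/e\rceil$. Since $\rho(W_{j_0})$ lies in $H^0(L_p(dpH-j_0C))$, Lemma \ref{basic}(a) gives $\dim\rho(W_{j_0})\lesssim(d+t-s)^2$. It remains to bound $\dim W_0/W_{j_0}$.

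Fix a large constant $c$. Let $N_j\subset N'$ be the step of the HN filtration formed by the slopes with $p(\mu_i+t)+c\ge je/D$. Applying Lemma \ref{basic}(a) to the finitely many bundles $(N'/N_j)^{\vee\vee}$, we find that $W_j=H^0(N_j^{(p)}\otimes L_p(-jC))$. As $\O_C(C)$ is trivial, Lemma \ref{fiber} gives
\[\dim W_j/W_{j+1}\le h^0(N_j^{(p)}\otimes L_p|_C)\le p\,\frac{eH_Y^2}{D}\big((\kappa+t')\rk N_j+3r-1\big)+O(1).\]
The slope $\mu_i$ contributes to $\rk N_j$ for at most $\frac{pD}e\min(\mu_i+t,s)+O(1)$ values of $j<j_0$. Summing over $0\le j<j_0$ finishes the proof.
\end{proof}

\section{Pencils of less than factorial degree}\label{sec-factorial}
Theorem \ref{intro-factorial}(a) will follow from a statement about pencils.

\begin{theorem}\label{factorial}
For every $\epsilon>0$ there is a constant $A$ such that if $d\ge A\sqrt n$, then every pencil on $X$ has degree $e>d^{(1-\epsilon)d}$.
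\end{theorem}

Let $M$ be the kernel of $V\otimes\O_S\to\O_S(H)$. On a component $C_0$ of a general fiber, write $M|_{C_0}=\bigoplus\O(-\tau_i\,H\cdot C_0)$. Then $\tau_i\ge0$ and $\sum\tau_i=1$. Put $\tau=\max\tau_i$. We will use Proposition \ref{upper} with $t'=\tau$. The exponent in Theorem \ref{factorial} is governed by $\kappa+t'$, so we first choose an envelope for which this is at most about $1$.

\begin{lemma}\label{envelope}
Let $0<\epsilon<1$. After blowing up $S$, there is an envelope with
\[r\le1+2/\epsilon,\qquad\deg\E\le3/\epsilon,\qquad\kappa\le1,\qquad\kappa+\tau\le1+\epsilon .\]
\end{lemma}
\begin{proof}
Take the relative HN filtration of $M$ for the Stein factorization of $\pi$. For $0\le x\le1$, let $\K_x\subset M$ be the saturated step which restricts on $C_0$ to the sum of the summands with $\tau_i\le x$. Let $h(x)=-\deg\K_x\ge0$. We claim that $\int_0^1h\le3/2$.

Let $G$ be a graded piece, of rank $q$, corresponding to the value $\tau_G$. Bogomolov's theorem \cite[Theorem 7.3.3]{HL} says that if $\ch_2(G)>c_1(G)^2/2q$, then $G$ has a subsheaf $G'$ such that $c_1(G')/\rk G'-c_1(G)/q$ is in the positive cone. This class would have positive degree on $C$, which contradicts the semistability of $G|_{C_0}$. Moreover $c_1(G)+q\tau_GH$ is orthogonal to $C$, so its square is at most $0$ by the Hodge index theorem. Thus
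\[\ch_2(G)\le c_1(G)^2/2q\le-\tau_GD\deg G .\]
Since $\ch_2(M)=-D/2$, we get $\sum\tau_G\deg G\le1/2$. Since $\deg M=-1$,
\[\int_0^1h=-\sum(1-\tau_G)\deg G\le\frac32 .\]

Choose $x\in[\epsilon/2,\epsilon]$ with $h(x)\le3/\epsilon$. The quotient $(V\otimes\O_S)/\K_x$ is locally free off a finite set, and it defines an envelope $\E$ on a blow-up. Its degree is $h(x)$, its rank is at most $1+1/x$, and $\kappa=\sum_{\tau_i\le x}\tau_i\le1$. If $\tau\le x$, then $\kappa+\tau\le1+\epsilon$. If $\tau>x$, then $\kappa+\tau\le\sum\tau_i=1$.
\end{proof}

\begin{lemma}\label{smalltwist}
Take $Y=S$ and an integer $\lambda\ge2$. For $L_p=\O_S(\lceil p\tau\rceil H+\lceil p\lambda D/e\rceil C)$,
\[\dim V_d^{(p)}H^0(L_p)\gtrsim(1-2/\lambda)d^2 .\]
\end{lemma}
\begin{proof}
Let $W=V^{(p)}H^0(L_p)$. Its codimension in $H^0(L_p(pH))$ is at most $h^1(M^{(p)}\otimes L_p)$. By the choice of $\tau$, the bundle $M^{(p)}(\lceil p\tau\rceil H)$ has no $H^1$ on $C$, so twisting by $C$ does not increase $h^1$. The codimension is therefore at most
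\[h^1(M^{(p)}(\lceil p\tau\rceil H))\le h^0(2pH)+(n+1)h^1(\lceil p\tau\rceil H)\le2p^2D+O(p).\]

Choose general $z,y_1,\dots,y_\lambda\in V$. Let $\Gamma=\{z=0\}$ and $\Xi_i=\{y_i^p=z^p=0\}$. The cokernel of the restriction map
\[H^0(L_p(pH))\to\bigoplus_iH^0(L_p(pH)|_{\Xi_i})\]
has dimension at most $h^1(L_p)+h^1(L_p((1-\lambda)pH)|_{p\Gamma})$. The last sheaf is filtered by $p$ line bundles of non-negative degree on $\Gamma$, so this is $O(p)$ by Lemma \ref{basic}. Hence for some $i$, the restriction of $W$ to $\Xi_i$ has dimension at least $(1-2/\lambda)p^2D-O(p)$. Apply Lemma \ref{lower} with $j=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorial}]
Let $0<\epsilon<1/4$. Take $\E$ from Lemma \ref{envelope}, and $L_p$ from Lemma \ref{smalltwist} with $\lambda=\lceil2/\epsilon^2\rceil$. Apply Proposition \ref{upper} with $N'=N$, $t=\tau+\lambda$, $t'=\tau$ and $s=\epsilon d$. Use (\ref{sum}) with $h=3/\epsilon$, which is less than $s$ if $A$ is large. By (\ref{image}), letting $p\to\infty$ gives
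\[(1-\epsilon^2)d^2\le(1-\epsilon)^2d^2+c_\epsilon(n+d)+2(1+\epsilon)\epsilon d\,\frac{\log(32e)}{\log(\epsilon^2d/3)},\]
where $c_\epsilon$ depends only on $\epsilon$. For large $A$ we have $c_\epsilon(n+d)\le2\epsilon^2d^2$, so
\[\log(32e)\ge\frac{1-2\epsilon}{1+\epsilon}\,d\log(\epsilon^2d/3).\]
Enlarging $A$, we get $e>d^{(1-4\epsilon)d}$. Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-factorial} and Corollary \ref{intro-cor}]
Part (a) and the gonality bound follow from Theorem \ref{factorial} and Lemma \ref{reduce}. Given a map $\P^k\dashrightarrow X$ defined by forms of degree $e$, restrict it to a general plane. The lines through a general point then give a pencil of degree at most $e$. This proves the corollary.

For (b), fix $x\in X$. The lines in $X$ through $x$ are cut out in $\P^{n-1}$ by forms of degrees $1,\dots,d$. Since $d\le n-2$, B\'ezout's theorem shows that they include an irreducible curve of degree at most $d!$. Its normalization $B$ has a map to $\P^1$ of some degree $k\le d!$. Let $y$ be a rational function on $B$ which separates the points $b_1,\dots,b_k$ of a general fiber.

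Take a copy of $\P^1$ contracted to $x$, and attach the line $b_i$ at the point $y(b_i)$. If $e>k$, also attach at $\infty$ a fixed degree $e-k$ cover of a line through $x$. Stabilizing gives a point of $\Mb_e(X)$ which does not depend on the order of the $b_i$. We obtain a map $\P^1\to\Mb_e(X)$ which sweeps out the cone over $B$.
\end{proof}

\section{Hypersurfaces without planes}\label{sec-planes}
We now prove Theorem \ref{intro-planes} in the following form.

\begin{theorem}\label{planes}
If $d$ is sufficiently large and $X$ contains no plane, then every pencil on $X$ has degree $e>d^{d/200}$.
\end{theorem}

Let $\Gamma=\{z=0\}\subset S$ for a general $z\in V$. It is a smooth irreducible curve, and $M|_\Gamma$ is a subbundle of degree $-D$ of a trivial bundle. So its smallest slope is $-(1-\theta)D$ for some $0\le\theta<1$. We give one estimate which improves as $\theta$ grows, and another for small $\theta$.

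Both use the same cover $Y$, chosen generally with respect to the sheaves under consideration. Take a general projection $S\to\P^2$, and the double cover $\P^1\times\P^1\to\P^2$ branched over a general conic. Let $Y$ be the fiber product, which is smooth by Bertini's theorem. On $Y$ we have $H=P_1+P_2$, where the $P_i$ come from the two rulings. Here $P_i^2=0$, $P_1\cdot P_2=D=\frac12H_Y^2$ and $\deg P_i=\deg_CP_i=\frac12$. Put
\[L_p=\O_Y(pH+pP_2),\qquad\text{so that }t=t'=\tfrac32 .\]

We may assume that $z$ defines a general tangent line to the conic. The preimage of $\Gamma$ is then $Z_1+Z_2$, where $Z_i\in|P_i|$ is isomorphic to $\Gamma$. Let $\Theta=pZ_1+pZ_2=\{z^p=0\}$, and let $\Xi=\Theta\cap\{y^p=0\}$ for a general $y\in V$. Let $\Delta$ be an effective Cartier divisor on $\Theta$, supported at a point of $Z_2\setminus(Z_1\cup\Xi)$, whose restriction $\Delta_0$ to $Z_2$ has degree $\lfloor p\theta D\rfloor$. We write $I_\Delta$ for its ideal in $\O_Y$.

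\begin{lemma}\label{ulrich}\leavevmode
\begin{enumerate}
\item[(a)] $\dim V_d^{(p)}H^0(L_p)\gtrsim(d+1)(d+2)$ and $\dim V_d^{(p)}H^0(L_p\otimes I_\Delta)\gtrsim d(d+1)$.
\item[(b)] Let $Q$ be a generically globally generated vector bundle on $S$, and put $v=\sum(\mu_i(Q)+1)(\mu_i(Q)+2)$. Then $h^0(Q^{(p)}\otimes L_p)\lesssim v$ and $h^0(Q^{(p)}\otimes L_p\otimes I_\Delta)\lesssim v-\theta\rk Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtract $Z_2$ a total of $p$ times, and then $Z_1$ a total of $p$ times. This filters $L_p|_\Theta$ by $2p$ copies of $\O_\Gamma(pH)$. Likewise $\mathcal L=L_p|_\Theta(-\Delta)$ is filtered by $p$ copies of $\O_\Gamma(pH-\Delta_0)$ and $p$ copies of $\O_\Gamma(pH)$. By Lemma \ref{basic} and the definition of $\theta$, the numbers
\[h^1(Y,pP_2),\qquad h^1(L_p(-pH)|_\Theta),\qquad h^1(M^{(p)}\otimes\mathcal L),\qquad h^1(\mathcal L)\]
are all $O(p)$. So each of the maps
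\begin{gather*}
H^0(L_p)\to H^0(L_p|_\Xi),\qquad H^0(L_p\otimes I_\Delta)\to H^0(\mathcal L),\\
V^{(p)}\otimes H^0(\mathcal L)\to H^0(\mathcal L(pH))\to H^0(L_p(pH)|_\Xi)
\end{gather*}
has cokernel of dimension $O(p)$. Part (a) follows from Lemma \ref{lower}, applied to $H^0(L_p)$ with $j=d$ and to $V^{(p)}H^0(L_p\otimes I_\Delta)$ with $j=d-1$.

For (b), the sheaf $L_p\otimes I_\Delta$ is filtered by $\O_Y(pH)$ and $p$ copies of $\O_\Gamma(pH-\Delta_0)$. Lemma \ref{basic}(a) gives $h^0(Y,Q^{(p)}(pH))\lesssim\sum(\mu_i(Q)+1)^2$. Since $Q|_\Gamma$ has non-negative slopes, Lemma \ref{basic}(b) and Riemann--Roch give
\[h^0(\Gamma,Q^{(p)}(pH-\Delta_0))=pD\sum(\mu_i(Q)+1-\theta)+O(1).\]
Adding up proves the second bound. Omitting $\Delta$ proves the first.
\end{proof}

\begin{proposition}\label{far}
Every pencil satisfies $(d+1)(d-4-5\log_d(32e))<(6-\theta)n$.
\end{proposition}
\begin{proof}
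Use the envelope of rank one, for which $\kappa=1$. Let $N'\subset N$ be the step formed by the slopes greater than $3$, and let $Q=(N/N')^{\vee\vee}$. We bound the rank of $\rho$ on $H^0(N^{(p)}\otimes L_p\otimes I_\Delta)$. From below, we use (\ref{image}) and Lemma \ref{ulrich}(a). From above, we use Proposition \ref{upper} for $N'$ with $s=d+1$, and Lemma \ref{ulrich}(b) for $Q$. This gives
\[d(d+1)\le\tfrac14+4(d+1)+\sum_{\mu_i>3}5\min(\mu_i+\tfrac32,d+1)+\sum_{\mu_i\le3}\big((\mu_i+1)(\mu_i+2)-\theta\big).\]

We claim that the term belonging to a slope $\mu\ge1$ is at most $6-\theta+5(d+1)\log_d\mu$. This is clear for $\mu>d$. Otherwise it follows from
\[(\mu+1)(\mu+2)-6\le5(d+1)\log_d\mu\ \text{ on }[1,3],\qquad5\mu+\tfrac52\le5(d+1)\log_d\mu\ \text{ on }[3,d].\]
The left sides are convex in $\log\mu$, so it suffices to check the endpoints. For $\mu=3$ we use $(d+1)/\log d>3.5$, which gives $5(d+1)\log_d3>19$. The other endpoints are immediate.

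There are $n-1$ slopes, and their product is at most $32e$ by Proposition \ref{product}. Summing the claim over them proves the proposition.
\end{proof}

Together with Lemma \ref{reduce}, this proves Theorem \ref{intro-effective}(a). For small $\theta$ we construct a family of planes, by an argument of Grauert--M\"ulich type.

\begin{lemma}\label{glue}
If $\theta<1/3$, then after blowing up $S$ there is an envelope of rank $3$ with $\deg\E=\theta$. In particular, if $\theta=0$, then $f(S)$ is a plane.
\end{lemma}
\begin{proof}
Let $I\to S$ be the bundle of one-dimensional subspaces of the fibers of $M$. Then $I$ is also the total space of the family of curves $\Gamma_z=\{z=0\}$. For general $z$, the slopes of $M|_{\Gamma_z}$ are non-positive with sum $-D$, so the slope $-(1-\theta)D$ occurs once. Let $\K_z\subset M|_{\Gamma_z}$ be the corresponding HN step of corank one. It has degree $-\theta D$ and slopes at least $-\theta D$, and it contains the constant section $z$. For $z$ in a dense open set, the $\K_z$ form a subbundle $\K$ of the pullback of $M$ to $I$.

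Differentiating along the fibers of $I\to S$ gives a linear map $T_{I/S}\otimes\K\to M/\K$. On $\Gamma_z$ we have $T_{I/S}=M/\O z$. The slopes of $(\K_z/\O z)\otimes\K_z$ are at least $-2\theta D>-(1-\theta)D$, so the map vanishes on this subbundle.

Fix a general $x\in S$. Let $\gamma$ be the rational map from the fiber $I_x\cong\P^{n-1}$ to its dual which sends $z$ to the hyperplane $(\K_z)_x$. Since $z\in\gamma(z)$, it is not constant. We have just shown that its differential at $z$ kills the directions in $\gamma(z)$. So the closure of its image is a curve $\Lambda$. The variety of pairs $(z,h)$ with $h\in\Lambda$ and $z\in h$ is irreducible of dimension $n-1$, and its degree over $I_x$ is the degree of $\Lambda$. But $\gamma$ gives a rational section, so $\Lambda$ is a line. Thus there is a subspace $\K'_x\subset M_x$ of codimension two with $(\K_z)_x=\K'_x\oplus\C z$ for general $z$.

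After blowing up, the $\K'_x$ form a subbundle $\K'\subset M$. Put $\E=(V\otimes\O_S)/\K'$. Since $\E$ has rank $3$, a general $z$ gives a nowhere vanishing section of it. So $\K'|_{\Gamma_z}\oplus\O z$ is a subbundle of $M|_{\Gamma_z}$, and it must equal $\K_z$. Hence $\deg\E=\theta$. If this is zero, the family of planes is constant.
\end{proof}

\begin{proposition}\label{near}
If $0<\theta<1/6$, $n\le d^2$ and $e\le d^d$, then
\[d^2\le5n+4d\log_de+c_0\,d^{3/2}\]
for an absolute constant $c_0$.
\end{proposition}
\begin{proof}
Use the envelope of Lemma \ref{glue}. The class $H-\frac D{2e}C$ has square zero and positive degree, so its intersection with the nef class $\sigma$ is non-negative. This says that $\kappa\le2\theta<1/3$.

Let $N'\subset N$ be the step formed by the slopes greater than $2\theta$. By Proposition \ref{product} with $h=\theta$, its rank is $m\le3+\log_2(32e)$. Proposition \ref{upper} with $s=d$, and (\ref{sum}) with $h=1$, give
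\begin{equation}\label{high}
\dim\rho\big(H^0(N'^{(p)}\otimes L_p)\big)\lesssim\tfrac94+28d+10m+4d\log_d(32e).
\end{equation}
The bundle $Q=(N/N')^{\vee\vee}$ has rank $q\le3n$ and slopes in $[0,2\theta]$. We next show that most of its rank is accounted for by a subsheaf of $\ker\rho$ with slope $-\theta$.

By Lemma \ref{lift}, the map $T\otimes\O_S\to V_d\otimes\O_S\to\Sym^d\E$ is surjective. Let $\mathcal I$ be its kernel. The composition $\mathcal I\to N\to\O_S(dH)$ is zero. Moreover $\mathcal I$ is the direct sum of a trivial bundle and a quotient of $\K'\otimes V_{d-1}$, and $\K'(\sigma)$ is a quotient of $\bigwedge^4V\otimes\O_S$. So $\mathcal I(\sigma)$ is globally generated. If $k$ is the rank of $\mathcal I\to Q$, we can therefore choose a map $\O_S(-\sigma)^k\to\mathcal I$ whose composition to $Q$ is injective.

Let $\mathcal A$ be the quotient of $Q$ by the saturation of the image of $\mathcal I$, and let $l=q-k$ be its rank. Then $\deg\mathcal A\le2\theta q+\theta k\le9\theta n$. By Lemma \ref{lift}, the induced map $\Sym^d\E\to\mathcal A$ is generically surjective. The slopes of $\E$ are non-negative, and the largest is at least $\theta/3$. At most $d+1$ monomials of degree $d$ in three variables have a given first exponent. Therefore
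\[9\theta n\ge\deg\mathcal A\ge\frac\theta3\sum_{j=0}^{l-1}\Big\lfloor\frac j{d+1}\Big\rfloor\ge\frac{\theta\,l(l-1-2d)}{6(d+1)} .\]
Since $\theta>0$, it follows that $l\le2d+1+\sqrt{54n(d+1)}$.

The subspace $H^0(L_p(-p\sigma))^k$ of $H^0(N^{(p)}\otimes L_p)$ is killed by $\rho$ and injects into $H^0(Q^{(p)}\otimes L_p)$. So the rank of $\rho$ on $H^0(N^{(p)}\otimes L_p)$ exceeds the left side of (\ref{high}) by at most
\begin{equation}\label{low}
h^0(Q^{(p)}\otimes L_p)-k\,h^0(L_p(-p\sigma)).
\end{equation}
By Riemann--Roch and Lemma \ref{basic}(c), $h^0(L_p)\gtrsim2$. Each subtraction of a smooth member of $|\sigma|$ loses at most $L_p\cdot\sigma+O(1)=3p\theta D+O(1)$ sections. Hence $h^0(L_p(-p\sigma))\gtrsim2-3\theta$. By Lemma \ref{ulrich}(b), the quantity (\ref{low}) is
\[\lesssim q(1+2\theta)(2+2\theta)-k(2-3\theta)\le2l+3n(9\theta+4\theta^2)\le2l+5n .\]
The rank of $\rho$ is $\gtrsim d^2$ by (\ref{image}) and Lemma \ref{ulrich}(a). Both $m$ and $l$ are at most an absolute constant times $d^{3/2}$, so the proposition follows.
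\end{proof}

\begin{proof}[Proof of Theorems \ref{planes} and \ref{intro-planes}]
Here all implied constants are absolute. Suppose $X$ contains no plane, so that $n\le d^2/6+O(d)$, and take a pencil with $\log_de\le d/200$. By Lemma \ref{glue}, $\theta>0$. If $\theta\ge1/6$, Proposition \ref{far} gives
\[d^2\le\tfrac{35}{36}d^2+\tfrac1{40}d^2+O(d).\]
If $\theta<1/6$, Proposition \ref{near} gives
\[d^2\le\tfrac56d^2+\tfrac1{50}d^2+O(d^{3/2}).\]
Both are false for large $d$. This proves Theorem \ref{planes}, and Lemma \ref{reduce} gives one direction of Theorem \ref{intro-planes}.

Conversely, suppose $X$ contains a plane. Move a degree $e$ stable map to this plane by a general one-parameter group of translations. This gives a rational curve in $\Mb_e(X)$ which sweeps out the plane.
\end{proof}

\section{A bound for small degrees}\label{sec-small}
For small $e$ it is more efficient to replace slopes by Chern classes, as in \cite{BR1}.

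\begin{proof}[Proof of Theorem \ref{intro-effective}(b)]
A rational curve meeting $R_e(X)$ gives a pencil of degree $e$ whose general fiber is irreducible and embedded by $f$. We may assume that no $(-1)$-curve in a fiber is contracted by $f$. Let $K$ be the canonical class of $S$, and put $\delta=8-K^2$. Then $S$ is obtained from a Hirzebruch surface by $\delta$ blow-ups, and $2\ch_2(T_S)=-3\delta$. All intersection numbers below are computed on $S$.

Take $r=1$, and $Y$ and $L_p$ as in Section \ref{sec-planes}. The map $\rho$ on $N_\phi$ factors through $N_f=f^*T_{\P^n}/T_S$. So $h^0(N_f^{(p)}\otimes L_p)\gtrsim(d+1)(d+2)$, by (\ref{image}) and Lemma \ref{ulrich}(a). The Euler sequence and Lemma \ref{basic}(c) give $h^0((f^*T_{\P^n})^{(p)}\otimes L_p)\lesssim6(n+1)-2$.

Since $T_S|_C$ is globally generated, the Serre dual of $T_S^{(p)}\otimes L_p$ has no sections on $C$ for large $p$. As $\O_C(C)$ is trivial, it has none on $Y$, so $H^2(T_S^{(p)}\otimes L_p)=0$. Therefore
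\[h^0(N_f^{(p)}\otimes L_p)\le h^0((f^*T_{\P^n})^{(p)}\otimes L_p)-\chi(T_S^{(p)}\otimes L_p).\]
By Riemann--Roch on $Y$, this Euler characteristic is $p^2(4D-3H\cdot K-3\delta)+O(p)$. Letting $p\to\infty$, we get
\begin{equation}\label{chern}
\big((d+1)(d+2)-6n\big)D\le3(H\cdot K+\delta).
\end{equation}

We now bound the right side. The map $\pi$ and a general pencil of hyperplanes send $\Gamma$ birationally to a curve of bidegree $(e,D)$ in $\P^1\times\P^1$. So the genus of $\Gamma$ is at most $(e-1)(D-1)$. By adjunction,
\[H\cdot(K+2C)\le(2e-3)D .\]
Let $E_1,\dots,E_\delta$ be the total transforms of the exceptional curves, and put $m_i=H\cdot E_i$. Both $E_i$ and $C-E_i$ are represented by effective divisors of $K$-degree $-1$ in a reducible fiber. Each therefore contains a $(-1)$-curve, and so $1\le m_i\le e-1$. In particular $\delta=0$ if $e=1$.

The class $2H+e(K+2C)$ is orthogonal to $C$, so its square is $-\sum(2m_i-e)^2$. Expanding this identity gives
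\[(e-1)\delta\le\sum m_i(e-m_i)=D+eH\cdot(K+2C)\le(e-1)(2e-1)D .\]
Thus $\delta\le(2e-1)D$, and $H\cdot K+\delta<4(e-1)D$. Now (\ref{chern}) gives $(d+1)(d+2)<6n+12(e-1)$, as required.
\end{proof}

We close by checking that this contains the main theorem of \cite{BR1}. If $e\ge3$, $n\ge20$ and $d\le n$, then (\ref{old}) implies
\[(d+1)(d+2)\ge4n+4+e(e-1)(n-3)\ge6n+12(e-1).\]
The hypothesis of \cite{BR1} for $e=2$ is the same as for $e=3$. For $e=1$ it reads $(d+1)(d+2)\ge6n-2$. This forces $(d+1)(d+2)\ge6n$, since the left side is $0$ or $2$ modulo $6$.

\begin{thebibliography}{99}
\bibitem{Be} R. Beheshti, \emph{Nonuniruledness results for spaces of rational curves in hypersurfaces}, Algebra Number Theory 6 (2012).
\bibitem{BR1} R. Beheshti and E. Riedl, \emph{Positivity results for spaces of rational curves}, arXiv:1801.05834.
\bibitem{BR2} R. Beheshti and E. Riedl, \emph{Restrictions on rational surfaces lying in very general hypersurfaces}, arXiv:2107.13584.
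\bibitem{BS} R. Beheshti and J. Starr, \emph{Rational surfaces in index-one Fano hypersurfaces}, J. Algebraic Geom. 17 (2008).
\bibitem{Bo} J.-B. Bost, \emph{Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems}, in Geometric aspects of Dwork theory, de Gruyter, 2004.
\bibitem{Cl} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem{ClR} H. Clemens and Z. Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. 126 (2004).
\bibitem{CoR} I. Coskun and E. Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\P^3$}, Adv. Math. 350 (2019).
\bibitem{DM} O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. 312 (1998).
\bibitem{Ein} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988).
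\bibitem{Ha} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968).
\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{Ma} L. Ma, \emph{Lim Ulrich sequences and Lech's conjecture}, arXiv:2005.02338.
\bibitem{RY} E. Riedl and D. Yang, \emph{Rational curves on general type hypersurfaces}, arXiv:1605.01759.
\bibitem{SB} N. I. Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology 37 (1998).
\bibitem{Sun} X. Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. 119 (1999).
\bibitem{Vo} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996).
\end{thebibliography}

\end{document}
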